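# Rate–Cost Region of a Multi-Antenna Gaussian Channel with Implicit Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a decentralized system, the action of one agent is also a signal to the next. This paper studies the Gaussian form of this problem. A multi-antenna transmitter knows a Gaussian state in advance. One receiver decodes a message and chooses an action, and a second, informed receiver decodes another message. We determine, for arbitrary channel matrices, which rates and second moments are jointly achievable. First, a dirty-paper auxiliary variable is constructed for any feasible target covariance. Next, a Sato-type outer bound is derived in terms of the estimation error of the code, and a generalized eigenvalue decomposition shows that the two bounds meet. The many-copy limit of every two-stage linear-quadratic-Gaussian team with a noisy second observation is therefore a convex program. The results also settle state amplification with noisy observations, source transmission under correlated interference, multi-antenna communication under a mean-square-error disturbance constraint, and Costa's corner point of the multi-antenna one-sided interference channel. Two numerical examples are given.

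## I. Introduction

When controllers have no dedicated link, they can communicate only through the system they control. Witsenhausen [1] showed that this makes linear strategies suboptimal even with two controllers, linear dynamics, Gaussian noise and a quadratic cost. Grover and Sahai [2] introduced a version in which the controllers act on many independent copies of the system. They came within a constant factor of the optimal cost by combining linear control with dirty-paper coding (DPC) [3].

Several problems share this structure, and exact answers are known in special cases.

- Choudhuri and Mitra [4] reported that the strategy of [2] is optimal for copies of Witsenhausen's scalar system. When a message is also sent, the bounds of Grover, Wagner and Sahai [5] meet for perfect recovery, but not in general.
- Sutivong, Chiang, Cover and Kim [6] found the tradeoff between rate and state estimation when the transmitter sees the state exactly. For a noisy observation, Tian, Bandemer and Shamai [7] solved the zero-rate case and left a gap at positive rates.
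- Huang and Narayanan [8] gave non-matching bounds for a source that is correlated with known interference.
- Bustin and Shamai [9] found the scalar capacity when an unintended receiver must estimate the codeword with small minimum mean-square error (MMSE). Bandemer and El Gamal [10] solved a vector problem with a mutual information constraint in its place.

The first three are instances of coordination over a noisy channel with a noncausal encoder and decoder [11], [12]. That problem is solved only in cases such as a perfect channel or lossless decoding [13]. To our knowledge, the gaps above have remained open, as has the MMSE-constrained problem for non-degraded vector channels.

To see the difficulty, fix a jointly Gaussian state $S$, input $X$, output $Y$ and action $T$. DPC provides a bit pipe of rate $I(X;Y|S)$. Describing the action through this pipe would cost $I(S,X;T|Y)$, and the description would depend on the codeword that carries it. The data processing inequality asks only for $I(S;T|Y)$. Is the smaller price enough? We show that it always is.

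We have two goals. The first is to find all achievable rates and second moments, which solves every problem with quadratic costs at once. The second is to identify an optimal strategy.

Our method comes from the work of Liu and Poor [14] on confidential broadcasting. They bound a difference of mutual informations by giving one receiver the other's output. They choose the noise correlation least favorably, following Sato [15], and match the result to a dirty-paper code through generalized eigenvectors. Matrix versions appear in [16], [17]. We evaluate such a bound at the *estimation error covariance of the code* rather than at its input covariance. Removing the unneeded directions from that matrix then preserves the rates and can only improve the estimate.

The coding scheme itself is known hybrid coding [12], [18], and with one receiver the converse reduces to a standard data processing argument as in [6]. The new ingredients are the auxiliary variable of Lemma 4 and the outer bound of Theorem 2.

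Section II gives the model and Section III the main result. Sections IV and V prove achievability and the converse. Section VI contains examples, and Section VII concludes.

## II. System Model and Definitions

### A. Channel Model

All variables are real and logarithms are natural. The states $S_1,\dots,S_n\in\mathbb R^m$ are i.i.d. $\mathcal N(0,K_S)$ with $K_S\succ0$. We allow $m=0$, meaning that there is no state. The transmitter knows $S^n$ and sends $X_i\in\mathbb R^t$. With $V_i=(S_i,X_i)$, the outputs are

$$Y_{k,i}=H_kV_i+Z_{k,i}=F_kS_i+G_kX_i+Z_{k,i},\qquad k=1,2. \tag{1}$$

Each noise sequence is i.i.d. $\mathcal N(0,I)$ and independent of everything at the transmitter. The matrices are arbitrary, except that $G_1\ne0$.

Receiver 1 decodes a message $W_1$ and chooses a sequence $T^n$ of vector actions. Receiver 2 knows $S^n$ and $W_1$ and decodes a message $W_2$. The control problems of Section I use only receiver 1. The disturbance problem uses both receivers but has no $S$ and no $W_1$, so that receiver 2 has no side information.

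### B. Important Channel Parameters

For a matrix $H$ and $D\succeq0$, let

$$\Phi_H(D)=D-DH^{\mathsf T}(I+HDH^{\mathsf T})^{-1}HD=D(I+H^{\mathsf T}HD)^{-1}.$$

This is the linear estimation error covariance for an input of covariance $D$ observed through $H$ in unit noise.

**Lemma 1.** *The map $\Phi_H$ is a homeomorphism from the positive semidefinite cone onto $\mathcal E_H=\{E\succeq0:HEH^{\mathsf T}\prec I\}$. Both it and its inverse preserve the order $\preceq$, and*

$$I-H\Phi_H(D)H^{\mathsf T}=(I+HDH^{\mathsf T})^{-1}. \tag{2}$$

*Proof.* See Appendix A. ∎

We write $\Phi=\Phi_{G_1}$ and

$$A_k=G_k^{\mathsf T}G_k,\qquad \Delta=A_2-A_1,\qquad g_k(B)=\tfrac12\log\det(I+G_kBG_k^{\mathsf T}).$$

For $E=\Phi(D)$, let $\lambda_1,\dots,\lambda_t$ be the generalized eigenvalues of the pencil

$$\big(I+D^{1/2}A_2D^{1/2},\ I+D^{1/2}A_1D^{1/2}\big),$$

and put $\Psi(E)=\frac12\sum_j\log\max\{\lambda_j,1\}$. The next lemma restates the wiretap formula of [17] in terms of error covariances.

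**Lemma 2.** *For every $E\in\mathcal E_{G_1}$,*

$$\max_{B\succeq0:\ \Phi(B)\preceq E}\,[g_2(B)-g_1(B)]=\Psi(E)=\inf_{\Omega\succeq0,\ \Omega\succeq\Delta}\ \tfrac12\log\det(I+\Omega E). \tag{3}$$

*Proof.* See Appendix A. ∎

### C. Definitions

The messages are uniform and independent of each other and of $S^n$. A code of length $n$ consists of:

1. an encoder mapping $(W_1,W_2,S^n)$ to $X^n$;
2. a first receiver mapping $Y_1^n$ to $(\hat W_1,T^n)$;
3. a second receiver mapping $(Y_2^n,S^n,W_1)$ to $\hat W_2$.

Each map may use private randomness. With $\xi_i=(V_i,Y_{1,i},T_i)$, the moment matrix of the code is

$$\Sigma_n=\frac1n\sum_{i=1}^n\mathbb E[\xi_i\xi_i^{\mathsf T}],$$

which we require to be finite. Powers, mean-square distortions and quadratic control costs are all linear functions of $\Sigma_n$.

A triple $(R_1,R_2,\Sigma)$ is *achievable* if there are codes of lengths $n=1,2,\dots$ whose rates tend to $(R_1,R_2)$, whose error probabilities tend to zero, and for which $\Sigma_n\to\Sigma$. The *rate–cost region* is the set of achievable triples. It is closed, by a diagonal argument.

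A matrix $\Sigma\succeq0$ is *admissible* if it gives $S$ covariance $K_S$, gives $Y_1-H_1V$ covariance $I$, and makes $Y_1-H_1V$ uncorrelated with $V$. Admissible matrices form a closed convex set that contains every $\Sigma_n$.

For admissible $\Sigma$, single-letter informations and conditional covariances refer to $(V,Y_1,T)\sim\mathcal N(0,\Sigma)$, with $Y_2$ given by (1). Define

$$\Gamma(\Sigma)=I(X;Y_1|S)-I(S;T|Y_1)=I(V;Y_1)-I(S;Y_1,T).$$

Explicitly,

$$2\Gamma(\Sigma)=\log\det\operatorname{Cov}(Y_1)+\log\det\operatorname{Cov}(S|Y_1,T)-\log\det K_S. \tag{4}$$

A conditional covariance is the least error covariance over all linear predictors, so it is matrix-concave in $\Sigma$. Hence $\Gamma$ is concave, with values in $[-\infty,\infty)$.

## III. Main Result: The Rate–Cost Region

**Theorem 1.** *A triple $(R_1,R_2,\Sigma)$ with $R_1,R_2\ge0$ is achievable if and only if $\Sigma$ is admissible and there is a matrix $B\succeq0$ such that*

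$$\Phi(B)\preceq\operatorname{Cov}(X|S,Y_1,T) \tag{5}$$

*and*

$$\begin{aligned}R_1&\le\Gamma(\Sigma)-g_1(B),\\ R_1+R_2&\le\Gamma(\Sigma)-g_1(B)+g_2(B),\\ R_2&\le I(X;Y_2|S).\end{aligned} \tag{6}$$

*Proof.* Achievability is proved in Section IV and the converse in Section V. ∎

If $R_2=0$, the best choice is $B=0$, and no auxiliary quantity remains.

**Corollary 1.** *With receiver 1 alone, a rate $R\ge0$ and an admissible $\Sigma$ are achievable if and only if*

$$R+I(S;T|Y_1)\le I(X;Y_1|S). \tag{7}$$

Consider now a general two-stage linear-quadratic-Gaussian (LQG) team. Nature draws a centered Gaussian vector $\zeta$. The first controller observes $S=C\zeta$ and chooses $X$. The second observes $G_1X+C'\zeta$ and chooses $T$. The cost is a positive semidefinite quadratic form in $(\zeta,X,T)$. We assume $\operatorname{Cov}(C'\zeta|S)\succ0$.

Removing redundant coordinates of $S$ and whitening the noise puts the second observation in the form (1). The vector $\zeta$ is a linear function of $(S,Z_1)$ plus a term independent of all observations and actions. The expected cost is therefore $c_0+\operatorname{tr}(\Theta\Sigma_n)$ for fixed $c_0$ and $\Theta$.

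**Corollary 2.** *The optimal cost per copy for $n$ independent copies of the team converges, as $n\to\infty$, to the value of the convex program*

$$\inf\{c_0+\operatorname{tr}(\Theta\Sigma):\ \Sigma\text{ admissible},\ \Gamma(\Sigma)\ge0\}.$$

*This value is a lower bound for every $n$.*

*Proof.* Every feasible $\Sigma$ is achievable by Corollary 1. Conversely, repeating any strategy of length $n$ shows that its $\Sigma_n$ is achievable, so $\Gamma(\Sigma_n)\ge0$. ∎

For scalar channels the optimization over the action can be done explicitly.

**Corollary 3.** *Let $Y_1=X+S+Z_1$ be scalar, with $\operatorname{Var}S=Q$, power constraint $P$ and rate $0\le R\le\frac12\log(1+P)$. The least asymptotic mean-square error in estimating $\theta=aS+b(X+S)$ is*

$$\min_{c,p}\ \frac1{(1+p)^2}\left[\,|a(1+p)+bc|\,e^{R}\sqrt{\frac{Q}{1+p+c^2Q}}-|b|\sqrt{p\,(1+p-e^{2R})}\,\right]_+^2, \tag{8}$$

*where the minimum is over $p\ge e^{2R}-1$ and $(c-1)^2Q+p\le P$.*

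*Proof.* See Appendix B. ∎

**Example 1 (Information embedding).** The choice $(a,b)=(0,1)$ gives the full rate–power–distortion tradeoff for the problem of [5]. Its zero-rate case is the one treated in [4]. The choice $(a,b)=(1,0)$ recovers [6].

**Example 2 (Noisy state amplification).** In [7] the true state is $S+S'$, where $S$ is the transmitter's MMSE estimate. Normalize so that $S'$ has variance $\nu$ and the channel noise has variance $1-\nu$, and let $Z_1$ be their sum. Then $S'=\nu Z_1+S''$, where $S''$ has variance $\nu(1-\nu)$ and is independent of $(S,X,Z_1)$. Since $Z_1=Y_1-(X+S)$, the optimal distortion at every rate is $\nu(1-\nu)$ plus (8) with $(a,b)=(1,-\nu)$.

**Example 3 (Correlated interference).** Let $S=(\theta,\theta')\sim\mathcal N(0,I)$, where $\theta$ is the source, and let $Y_1=X+\sigma_1\theta+\sigma_2\theta'+Z_1$. Write $X=x_1\theta+x_2\theta'+X'$, with $X'$ independent of $S$ and of variance $p$.

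For distortion $d$ we have $I(S;T|Y_1)\ge I(\theta;T|Y_1)\ge\frac12\log(\operatorname{Var}(\theta|Y_1)/d)$. Equality holds when $T$ is the estimate of $\theta$ from $Y_1$ and a Gaussian noisy copy of $\theta$. By (7), the least distortion at rate zero is

$$\min_{p\ge0,\ x_1^2+x_2^2+p\le P}\ \frac{1+p+v^2}{(1+p)(1+p+u^2+v^2)},\qquad u=\sigma_1+x_1,\quad v=\sigma_2+x_2. \tag{9}$$

Thus the architecture of [8], an uncoded layer superposed on a Wyner–Ziv and dirty-paper layer, is optimal.

The last two corollaries involve the second receiver.

**Corollary 4.** *Suppose there is no state and no message $W_1$. Let the input second moment be at most $K$, and require receiver 1 to estimate $X$ with error matrix at most $E$, where $0\preceq E\preceq\Phi(K)$. The capacity to receiver 2 is*

$$\min\{g_2(K),\ g_1(K)+\Psi(E)\}. \tag{10}$$

*Proof.* The upper bound follows from Theorem 1 and Lemma 2. For achievability, write $X=U+X'$ with independent Gaussian terms of covariances $K-\Phi^{-1}(E)$ and $\Phi^{-1}(E)$. Apply Theorem 1 to $T=\mathbb E[X|U,Y_1]$, with $B$ a maximizer in (3). ∎

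For one antenna this is the result of [9].

Next consider the one-sided interference channel

$$Y=H_0X_0+G_1X+Z_1,\qquad Y_2=G_2X+Z_2.$$

Independent transmitters with powers $P_0$ and $P$ send $X_0$ and $X$ to the receivers of $Y$ and $Y_2$, respectively. Let $K_0$ be a water-filling covariance for $H_0$. Put $\Upsilon=H_0K_0H_0^{\mathsf T}$ and $C_0=\frac12\log\det(I+\Upsilon)$.

**Corollary 5.** *The largest $R_2$ for which $(C_0,R_2)$ lies in the capacity region is the maximum of*

$$\min\Big\{g_2(K),\ \tfrac12\log\det(I+\Upsilon+G_1KG_1^{\mathsf T})-C_0+g_2(B)-g_1(B)\Big\} \tag{11}$$

*over $0\preceq B\preceq K$ with $\operatorname{tr}K\le P$ and $\Upsilon G_1B=0$.*

*Proof.* See Appendix B, which uses Theorem 2 below. ∎

The scalar case with weak interference is Costa's corner point, established by Polyanskiy and Wu [19].

## IV. Hybrid DPC Scheme and Achievability Proof

We first recall an inner bound with an auxiliary variable $U$, and then construct the right $U$.

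### A. Hybrid-Coding Inner Bound

**Lemma 3.** *Let $(U,V,Y_1,Y_2,T)$ be centered, jointly Gaussian and consistent with (1), with Markov chains $U-V-(Y_1,Y_2)$ and $T-(U,Y_1)-V$. Suppose $I(U;Y_1)>I(U;S)$. Then $\Sigma=\operatorname{Cov}(V,Y_1,T)$ is achievable with all nonnegative rates satisfying*

$$\begin{aligned}R_1&\le I(U;Y_1)-I(U;S),\\ R_1+R_2&\le I(U;Y_1)-I(U;S)+I(X;Y_2|U,S),\\ R_2&\le I(X;Y_2|S).\end{aligned}$$

*Proof.* This is hybrid coding [12], [18] with one superposed layer. Appendix C gives the details. ∎

### B. Choice of the Dirty-Paper Variable

**Lemma 4.** *Let $\Sigma$ be admissible with $\Gamma(\Sigma)>-\infty$, and let $B\succeq0$ satisfy (5). There is a jointly Gaussian vector with the Markov chains of Lemma 3 such that $\operatorname{Cov}(V,Y_1,T)=\Sigma$ and*

$$I(U;Y_1)-I(U;S)=\Gamma(\Sigma)-g_1(B),\qquad I(X;Y_2|U,S)=g_2(B).$$

*Proof.* The construction has three steps.

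*1) Reducing the error covariance.* Under the target law $\mathcal N(0,\Sigma)$, put

$$K=\operatorname{Cov}(V),\qquad E_0=\operatorname{Cov}(V|Y_1)=\Phi_{H_1}(K),\qquad E=\operatorname{Cov}(V|Y_1,T).$$

By (4), the block $E_{SS}$ is nonsingular. Its Schur complement in $E$ is $\operatorname{Cov}(X|S,Y_1,T)$. Define

$$E'=E-\begin{pmatrix}0&0\\0&\operatorname{Cov}(X|S,Y_1,T)-\Phi(B)\end{pmatrix}.$$

Then $E'_{SS}=E_{SS}$, and the Schur complement of this block in $E'$ is $\Phi(B)$. Together with (5), this gives $0\preceq E'\preceq E\preceq E_0$.

By Lemma 1, $D=\Phi_{H_1}^{-1}(E')$ exists and satisfies $D\preceq K$. Construct $V=U+V'$ from independent $U\sim\mathcal N(0,K-D)$ and $V'\sim\mathcal N(0,D)$, and pass $V$ through (1). Then $\operatorname{Cov}(V|U,Y_1)=E'$.

*2) Computing the rates.* We have

$$\Phi\big(\operatorname{Cov}(X|U,S)\big)=\operatorname{Cov}(X|U,S,Y_1)=\Phi(B).$$

Hence $\operatorname{Cov}(X|U,S)=B$, and $I(X;Y_k|U,S)=g_k(B)$ for $k=1,2$. Since $E'_{SS}=E_{SS}$, the information $I(S;U,Y_1)$ equals the finite target value $I(S;Y_1,T)$. By the chain rule,

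$$\begin{aligned}I(U;Y_1)-I(U;S)&=I(U,S;Y_1)-I(S;U,Y_1)\\&=I(V;Y_1)-g_1(B)-I(S;Y_1,T)=\Gamma(\Sigma)-g_1(B).\end{aligned}$$

*3) Producing the action.* Under the target law, let $N=\mathbb E[V|Y_1,T]-\mathbb E[V|Y_1]$. Then

$$V=\mathbb E[V|Y_1]+N+V_e.$$

Here $Y_1$, $N$ and $V_e$ are independent, and $N$ and $V_e$ have covariances $E_0-E$ and $E$. Also $V_e$ is independent of $(Y_1,T)$, so $T-(Y_1,N)-V$ is a Markov chain.

In the constructed law, the same decomposition holds with $N'=\mathbb E[V|U,Y_1]-\mathbb E[V|Y_1]$, of covariance $E_0-E'$, and an error of covariance $E'$. Using fresh Gaussian randomness, draw $N$ from $N'$ so that $N$ and $N'-N$ are independent with covariances $E_0-E$ and $E-E'$. The triple $(V,Y_1,N)$ now has its target law.

Finally, draw $T$ from its target conditional law given $(Y_1,N)$. The result has covariance $\Sigma$, and $T$ was generated from $(U,Y_1)$ alone. ∎

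**Remark 1.** When $B=0$, step 1 deletes the part of the receiver's uncertainty about $X$ that is not explained by $S$. The uncertainty about $S$ is unchanged, so no rate is lost. This is why (7) contains $I(S;T|Y_1)$ rather than $I(S,X;T|Y_1)$.

### C. Achievability Proof of Theorem 1

Suppose (5) and (6) hold. Then $\Gamma(\Sigma)-g_1(B)\ge0$. If this quantity is positive, Lemmas 3 and 4 give the result.

Otherwise, let $\Sigma^\circ$ correspond to $T=0$ and $X\sim\mathcal N(0,I)$ independent of $S$. Since $G_1\ne0$, we have $\Gamma(\Sigma^\circ)=g_1(I)>0$. For $0<\eta<1$, set

$$\Sigma^\eta=(1-\eta)\Sigma+\eta\Sigma^\circ,\qquad B^\eta=\Phi^{-1}\big((1-\eta)\Phi(B)\big).$$

This pair satisfies (5), by concavity of the conditional covariance. By (2),

$$g_1(B)=-\tfrac12\log\det\big(I-G_1\Phi(B)G_1^{\mathsf T}\big),$$

which is convex in $\Phi(B)$ and vanishes at zero. Thus $g_1(B^\eta)\le(1-\eta)g_1(B)$, and

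$$\Gamma(\Sigma^\eta)-g_1(B^\eta)\ge(1-\eta)\big[\Gamma(\Sigma)-g_1(B)\big]+\eta\,\Gamma(\Sigma^\circ)>0.$$

So the rates (6) for $(\Sigma^\eta,B^\eta)$ are achievable. As $\eta\to0$, both $g_2(B^\eta)$ and $I(X;Y_2|S)$ tend to their values at $(\Sigma,B)$. Closedness of the region completes the proof. ∎

## V. Sato-Type Outer Bound and Converse Proof

### A. Sato-Type Bound at the Error Covariance

**Theorem 2.** *Let $(M,X^n)$ be independent of the noises, with $X^n$ of finite second moment, and let $Y_{k,i}=G_kX_i+Z_{k,i}$. Put*

$$\hat X_i=\mathbb E[X_i|Y_1^n,M],\qquad E=\frac1n\sum_i\mathbb E\big[(X_i-\hat X_i)(X_i-\hat X_i)^{\mathsf T}\big],$$

*and let $K=\frac1n\sum_i\mathbb E[X_iX_i^{\mathsf T}]$ and $I_k=\frac1nI(X^n;Y_k^n|M)$. Then there is a matrix $0\preceq B\preceq K$ with*

$$\Phi(B)\preceq E,\qquad I_1\ge g_1(B),\qquad I_2-I_1\le g_2(B)-g_1(B). \tag{12}$$

*Proof.* Comparison with the linear estimator gives $E\preceq\Phi(K)$. By Lemma 1, $E=\Phi(D)$ for some $0\preceq D\preceq K$.

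*1) Correlating the noises.* The quantity $I_2$ depends only on the marginal channel to receiver 2, so we may choose its coupling with the first channel. Fix $\Omega\succeq0$ with $\Omega\succeq\Delta$, and let $Y_3=\Omega^{1/2}X+Z_3$ with fresh standard Gaussian noise.

The stacked output $(Y_1,Y_3)$ has a channel matrix $\tilde G$ with $\tilde G^{\mathsf T}\tilde G=A_1+\Omega\succeq A_2$. Hence $G_2=\Xi\tilde G$ for some contraction $\Xi$. With another fresh noise $Z_4$, the variable

$$\tilde Y_2=\Xi\begin{pmatrix}Y_1\\Y_3\end{pmatrix}+(I-\Xi\Xi^{\mathsf T})^{1/2}Z_4$$

has the same conditional law given $X$ as $Y_2$. Therefore

$$\begin{aligned}n(I_2-I_1)&\le I(X^n;Y_3^n|Y_1^n,M)\\&\le\sum_i\big[h(Y_{3,i}-\Omega^{1/2}\hat X_i)-h(Z_{3,i})\big]\\&\le\frac n2\log\det(I+\Omega E).\end{aligned}$$

The last step uses the maximum-entropy bound and concavity of $\log\det$.

*2) Choosing the least favorable correlation.* Take the infimum over $\Omega$. Lemma 2 gives a matrix $B\succeq0$ with $\Phi(B)\preceq E$ and $I_2-I_1\le g_2(B)-g_1(B)$. By Lemma 1, $B\preceq D\preceq K$.

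*3) Bounding $I_1$.* Stam's inequality [20] states that a random vector $Y\in\mathbb R^d$ with smooth density $q$, finite second moment and finite Fisher information $j=\mathbb E\|\nabla\log q(Y)\|^2$ satisfies $h(Y)\ge\frac d2\log(2\pi e\,d/j)$. Since $\log x\le x-1$, it implies

$$h(Y)\ge\frac d2\log(2\pi e)+\frac{d-j}2. \tag{13}$$

Given $M$, the $i$th block of the score of $Y_1^n$ is $\rho_i=-\mathbb E[Z_{1,i}|Y_1^n,M]$. Since $Z_{1,i}+\rho_i=-G_1(X_i-\hat X_i)$, orthogonality and (2) give

$$J:=\frac1n\sum_i\mathbb E[\rho_i\rho_i^{\mathsf T}]=I-G_1EG_1^{\mathsf T}=(I+G_1DG_1^{\mathsf T})^{-1}.$$

Apply (13), conditionally on $M$, to the vector $(J^{1/2}Y_{1,i})_{i\le n}$. Its score is $(J^{-1/2}\rho_i)_{i\le n}$, so its Fisher information averaged over $M$ equals its dimension. Hence

$$h(Y_1^n|M)+\tfrac n2\log\det J\ge h(Z_1^n).$$

This says $I_1\ge g_1(D)$, and $g_1(D)\ge g_1(B)$. ∎

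### B. Converse Proof of Theorem 1

Take codes achieving $(R_1,R_2,\Sigma)$. The limit $\Sigma$ is admissible. Put $M=(W_1,S^n)$. Given $M$, the terms $F_kS_i$ can be subtracted from the outputs, so Theorem 2 applies. Denote its quantities by $E_n$, $B_n$, $I_{1,n}$ and $I_{2,n}$. The matrices $B_n$ are bounded, so we may pass to a subsequence on which $B_n\to B$.

*1) The constraint on $B$.* Let $L$ be the best linear predictor of $X$ from $(S,Y_1,T)$ under $\Sigma$. The actions are generated from $Y_1^n$ and independent randomness. Thus $E_n$ is at most the average error matrix of the predictors $L(S_i,Y_{1,i},T_i)$. That matrix is linear in $\Sigma_n$ and tends to $\operatorname{Cov}(X|S,Y_1,T)$. Since $\Phi(B_n)\preceq E_n$, we obtain (5).

*2) Bound on $R_1$.* Fano's inequality and the independence of $W_1$ and $S^n$ give

$$nR_1+I(S^n;Y_1^n)\le I(W_1,S^n;Y_1^n)+o(n)=I(V^n;Y_1^n)-nI_{1,n}+o(n).$$

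By the maximum-entropy bound, $I(V^n;Y_1^n)\le nI(V;Y_1)+o(n)$.

Apply the best linear predictor of $S$ from $(Y_1,T)$ under $\Sigma$ at each time, and let $\Lambda_n$ be its average error matrix. Then $\Lambda_n\to\operatorname{Cov}(S|Y_1,T)$, and

$$I(S^n;Y_1^n)=I(S^n;Y_1^n,T^n)\ge\frac n2\log\frac{\det K_S}{\det\Lambda_n}.$$

These bounds and (4) show that $\Gamma(\Sigma)$ is finite and that

$$R_1+I_{1,n}\le\Gamma(\Sigma)+o(1). \tag{14}$$

Since $I_{1,n}\ge g_1(B_n)$, the first inequality in (6) follows.

*3) Bounds involving $R_2$.* Fano's inequality at receiver 2 gives $R_2\le I_{2,n}+o(1)$. Adding (14) and using (12),

$$R_1+R_2\le\Gamma(\Sigma)+g_2(B_n)-g_1(B_n)+o(1).$$

This gives the second inequality in (6).

For the third, subtract from $Y_{2,i}$ its best linear predictor from $S_i$ under the target law. The maximum-entropy bound yields

$$I_{2,n}\le g_2\big(\operatorname{Cov}(X|S)\big)+o(1)=I(X;Y_2|S)+o(1).\qquad∎$$

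**Remark 2.** Corollary 1 remains true if the encoder has noiseless feedback from receiver 1. The noise $Z_{1,i}$ is still independent of $(W_1,S^n,Y_1^{i-1},X_i)$. Hence $\Sigma$ is admissible and $I(W_1,S^n;Y_1^n)\le h(Y_1^n)-h(Z_1^n)$. This is all that step 2 needs to give (7).

## VI. Numerical Examples

**Example 4.** In Example 3, take $\sigma_1=\sigma_2=2$ and $P=3$. The negative logarithm of the objective in (9) is

$$\log\operatorname{Var}(Y_1)+\log\operatorname{Var}(\theta'|\theta,Y_1),$$

which is concave in $(x_1,x_2,\mathbb EX^2)$. Its gradient at $(1,-1,3)$ is $(0,0,\frac14)$, so this point is optimal. The least distortion is exactly $1/8$.

The optimal transmitter divides its power equally among amplifying the source, cancelling the unrelated interference, and the dirty-paper layer. Spending all the power on the dirty-paper layer gives $1/6$.

**Example 5.** In Corollary 4, take $G_1=[1\ \ 0]$, $G_2=[2\ \ 2]$, $K=I$ and $E=dI$ with $0\le d\le\frac12$. Neither channel is a degraded version of the other, since $\Delta$ has eigenvalues $(7\pm\sqrt{65})/2$. The capacity is

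$$\tfrac12\log\min\big\{9,\ 2+(7+\sqrt{65})\,d\big\}.$$

The estimation constraint costs no rate once $d\ge7/(7+\sqrt{65})\approx0.465$. At $d=\frac14$ the capacity is $0.876$ nat. Keeping the two noises independent corresponds to $\Omega=A_2$ and gives only the upper bound $0.896$ nat, so the choice of correlation is needed for a tight result.

## VII. Conclusion

We have determined the rate–cost region of the channel (1). With one receiver, the data processing inequality is the only restriction on the achievable second moments, and linear processing combined with DPC is optimal for every quadratic cost. With a second, informed receiver, a Sato-type bound evaluated at the error covariance gives the matching converse without any degradedness assumption.

The results concern long blocks. For Witsenhausen's original one-copy problem they give only a lower bound. They also do not cover two receivers that must both estimate.

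## Appendix A: The Error Map and the Generalized Eigenvalues

*Proof of Lemma 1.* Identity (2) follows by substitution and shows that $\Phi_H$ maps into $\mathcal E_H$. On $\mathcal E_H$, define the continuous map

$$\Phi^-(E)=E+EH^{\mathsf T}(I-HEH^{\mathsf T})^{-1}HE.$$

For positive definite arguments, the matrix inversion lemma gives

$$\Phi_H(D)^{-1}=D^{-1}+H^{\mathsf T}H,\qquad \Phi^-(E)^{-1}=E^{-1}-H^{\mathsf T}H.$$

On such arguments the two maps are therefore mutually inverse and order preserving. Adding $\eta I$ and letting $\eta\to0$ extends both properties to singular arguments. ∎

*Proof of Lemma 2.* Let $\delta_j$ be the eigenvalues of $E^{1/2}\Delta E^{1/2}$. With $C=I+D^{1/2}A_1D^{1/2}$ we have $E=D^{1/2}C^{-1}D^{1/2}$. So the $\delta_j$ are also the eigenvalues of $C^{-1}D^{1/2}\Delta D^{1/2}$, and $\lambda_j=1+\delta_j$.

The identity $I+A_2B=(I+\Delta\Phi(B))(I+A_1B)$ gives

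$$g_2(B)-g_1(B)=\tfrac12\log\det(I+\Delta\Phi(B)). \tag{15}$$

Let $E'=\Phi(B)\preceq E$, and let $\Omega$ be feasible in (3). Since $E'\in\mathcal E_{G_1}$, the matrix $I+E'^{1/2}\Delta E'^{1/2}$ is positive definite. Hence

$$\det(I+\Delta E')\le\det(I+\Omega E')\le\det(I+\Omega E),$$

and the left side of (3) is at most the right side.

Let $\Pi$ project onto the positive eigenspace of $E^{1/2}\Delta E^{1/2}$. The matrix $B=\Phi^{-1}(E^{1/2}\Pi E^{1/2})$ is feasible, and by (15) it attains $\Psi(E)$.

Finally, put $E_\eta=E+\eta I$ and

$$\Omega_\eta=E_\eta^{-1/2}\big(E_\eta^{1/2}\Delta E_\eta^{1/2}\big)_+E_\eta^{-1/2},$$

where $(\cdot)_+$ is the positive part. This matrix is feasible, and

$$\det(I+\Omega_\eta E)\le\det(I+\Omega_\eta E_\eta)\longrightarrow\prod_j\max\{1+\delta_j,1\}\quad\text{as }\eta\to0.$$

So the right side of (3) is at most $\Psi(E)$. ∎

## Appendix B: Section III Derivations

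*Proof of Corollary 3.* Under a Gaussian target, write $X+S=cS+X'$, with $X'$ independent of $S$ and of variance $p$. The power is $(c-1)^2Q+p$. We may take $T=\mathbb E[\theta|Y_1,T]$, since this replacement increases neither the distortion nor $I(S;T|Y_1)$.

Let $\tilde S,\tilde\theta,\tilde T$ be the residuals after linear regression on $Y_1$. We measure angles in $[0,\pi/2]$ between the lines they span in $L^2$, and regard a zero vector as orthogonal to every line. Condition (7) says that $p\ge e^{2R}-1$ and

$$\angle(\tilde S,\tilde T)\ge\omega,\qquad\text{where }\ \sin\omega=\frac{e^R}{\sqrt{1+p}}.$$

The components of $\tilde\theta$ along and orthogonal to $\tilde S$ have lengths

$$\alpha=|a(1+p)+bc|\sqrt{\frac{Q}{(1+p)(1+p+c^2Q)}},\qquad \beta=|b|\sqrt{\frac p{1+p}}.$$

If both vanish, the distortion is zero. Otherwise put $\psi=\angle(\tilde S,\tilde\theta)$. The distortion is $(\alpha^2+\beta^2)\sin^2\angle(\tilde\theta,\tilde T)$, and the triangle inequality for angles gives $\angle(\tilde\theta,\tilde T)\ge(\omega-\psi)_+$.

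Equality is attained in a plane containing $\tilde S$ and $\tilde\theta$. If these are collinear, an independent Gaussian variable supplies the second direction. The least distortion is thus $(\alpha\sin\omega-\beta\cos\omega)_+^2$, which is the objective in (8). ∎

*Proof of Corollary 5.* If $\Upsilon G_1B=0$, then

$$\det(I+\Upsilon+G_1BG_1^{\mathsf T})=\det(I+\Upsilon)\det(I+G_1BG_1^{\mathsf T}). \tag{16}$$

For achievability, use a Gaussian code of covariance $K_0$ for $X_0$. For $X$, use a superposition code with cloud covariance $K-B$ and satellite covariance $B$. By (16), the receiver of $Y$ can decode the cloud at any rate below

$$\tfrac12\log\det(I+\Upsilon+G_1KG_1^{\mathsf T})-C_0-g_1(B),$$

and then its own message at any rate below $C_0$. Receiver 2 needs the satellite rate below $g_2(B)$ and the total rate below $g_2(K)$. This achieves (11).

For the converse, take codes with vanishing error probability and rates tending to $(C_0,R_2)$. Steps 1 and 2 follow the transport argument of [19].

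*1) Coupling with a Gaussian.* Let $Y_\circ^n=H_0X_0^n+Z_1^n$, and let $Y_G^n$ be i.i.d. $\mathcal N(0,I+\Upsilon)$. If $\bar K_0$ is the average second moment of $X_0^n$, then

$$I(X_0^n;Y_\circ^n)+D(Y_\circ^n\|Y_G^n)=nC_0+\tfrac n2\operatorname{tr}\big[(I+\Upsilon)^{-1}(H_0\bar K_0H_0^{\mathsf T}-\Upsilon)\big]\le nC_0.$$

The inequality is the first-order optimality condition for $K_0$. Fano's inequality and data processing give $I(X_0^n;Y_\circ^n)\ge nC_0-o(n)$, so the divergence is $o(n)$.

Talagrand's inequality [21] bounds the squared Wasserstein distance from a Gaussian law of covariance $C$ by $2\|C\|$ times the divergence. We can therefore couple $Y_\circ^n$ and $Y_G^n$, independently of $X^n$, so that $w^2:=\mathbb E\|Y_\circ^n-Y_G^n\|^2=o(n)$.

*2) Comparing entropies.* Let $q$ be the density of $G_1X^n+Y_G^n$, and let $r$ be the dimension of $Y$. Since $q$ is a convolution with a standard Gaussian, $\nabla^2(-\log q)\preceq I$ and its Fisher information is at most $nr$. Taylor's formula and Cauchy–Schwarz give

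$$h(Y^n)\le-\mathbb E\log q(Y^n)\le h(G_1X^n+Y_G^n)+w\sqrt{nr}+w^2/2.$$

Let $f(\tau)$ be the mutual information per letter from $X^n$ through $G_1$ in noise of covariance $N_\tau=I+\tau\Upsilon$. Subtracting $h(G_1X^n+Z_1^n)$ from the last display yields

$$nC_0-o(n)\le I(X_0^n;Y^n)\le n\big[C_0+f(1)-f(0)\big]+o(n).$$

Hence $f(0)-f(1)\to0$.

*3) Applying Theorem 2.* Let $E_\tau$ be the average MMSE matrix of $X^n$ at noise covariance $N_\tau$. More noise cannot improve the estimate, so $E_\tau\succeq E_0$. De Bruijn's identity in its MMSE form [22] reads

$$-2f'(\tau)=\operatorname{tr}\big(N_\tau^{-1}\Upsilon N_\tau^{-1}G_1E_\tau G_1^{\mathsf T}\big).$$

For $\tau\in[0,1]$, the right side is at least $(1+\|\Upsilon\|)^{-2}\operatorname{tr}(\Upsilon G_1E_0G_1^{\mathsf T})$. This last trace therefore tends to zero.

Apply Theorem 2 with $M$ constant, and pass to a subsequence on which its matrices converge to $B\preceq K$, with $\operatorname{tr}K\le P$. Then $\operatorname{tr}(\Upsilon G_1\Phi(B)G_1^{\mathsf T})=0$, so $\Upsilon G_1\Phi(B)=0$. Since $B=\Phi(B)(I+A_1B)$, also $\Upsilon G_1B=0$.

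Fano's inequality and (12) give $R_2\le g_2(K)$ and

$$R_2\le f(1)+g_2(B)-g_1(B)+o(1).$$

The maximum-entropy bound on $f(1)$ now gives (11). ∎

## Appendix C: Section IV Derivations

*Proof of Lemma 3.* Write $X=L(U,S)+X_p$, where $L$ is linear and $X_p$ is independent of $(U,S)$. Split $R_2=R_c+R_p$ with $R_p=\min\{R_2,I(X;Y_2|U,S)\}$.

Since the region is closed, we may multiply all rates by a factor slightly below one. We can then choose $R'>I(U;S)$ such that

$$\begin{aligned}R_1+R_c+R'&<I(U;Y_1),\\ R_c+R_p+R'&<I(U;S)+I(X;Y_2|S)=I(U,X_p;S,Y_2),\\ R_p&<I(X;Y_2|U,S)=I(X_p;U,S,Y_2).\end{aligned} \tag{17}$$

The second condition is omitted if $R_2=0$, and the third if $R_p=0$.

*Codebook and encoding.* Draw independent i.i.d. codewords $U^n(w_1,w_c,l)$ and $X_p^n(w_1,w_c,l,w_p)$, where the index $l$ has rate $R'$. Given the messages and $S^n$, the encoder picks $l$ with probability proportional to $\prod_ip_{S|U}(S_i|U_i(w_1,w_c,l))$. This density exists because $I(U;S)<\infty$. It sends $X_i=L(U_i,S_i)+X_{p,i}$.

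*An ideal experiment.* Suppose instead that $l$ is uniform and $S^n$ is drawn from the selected codeword through $p_{S|U}$. The two experiments have the same conditional law given the messages, the codebook and $S^n$.

The soft-covering lemma [23] states that, for a random codebook of rate $R'>I(U;S)$, the expected total variation distance between the induced law of $S^n$ and its i.i.d. law tends to zero. So the distance between the two experiments, averaged over codebooks, tends to zero.

*Decoding.* In the ideal experiment, the selected codewords, states and outputs are i.i.d. with the prescribed law. All other codewords are independent of them. Each receiver uses threshold tests on the information densities corresponding to (17). The true codewords pass by the law of large numbers, while an independent codeword exceeds a threshold $n\gamma$ with probability at most $e^{-n\gamma}$.

By the union bound, the first condition in (17) lets receiver 1 recover $(w_1,w_c,l)$. At receiver 2, the second condition excludes wrong pairs $(w_c,l)$, and the third excludes wrong values of $w_p$.

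*Actions and moments.* Receiver 1 draws $T_i$ from $p_{T|U,Y_1}$ using the decoded codeword. In the ideal experiment, and hence in the actual one, $\hat\Sigma_n=\frac1n\sum_i\xi_i\xi_i^{\mathsf T}$ tends to $\Sigma$ in probability.

Let the encoder send zero whenever $\frac1n\|X^n\|^2$ would exceed its target value by more than one, and treat $T^n$ likewise. These events have vanishing probability. After this change the entries of $\hat\Sigma_n$ are uniformly integrable, because the states and noises are Gaussian.

Thus the sum of the error probabilities and $\mathbb E\|\hat\Sigma_n-\Sigma\|$ tends to zero on average over codebooks. It therefore does so for some fixed sequence of codebooks. ∎
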